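# Group actions with fixed points: equivariant Cerf theory, cobordism categories and TQFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how any two invariant Morse functions on a compact manifold with an action of a compact Lie group $G$ are related. They are joined by a path whose only singularities are explicit polynomial bifurcations, one for each irreducible real representation of each isotropy group. None of these moves can be omitted. We deduce a presentation by generators and relations of the category of $G$-cobordisms, in every dimension and with no restriction on isotropy. For finite $G$, we also classify all extensions of a two-dimensional topological quantum field theory (TQFT) from free actions to arbitrary ones.

## 1 Introduction

Let $\mathbf{Cob}^G_d$ be the category whose objects are closed $(d-1)$-dimensional $G$-manifolds. Its morphisms are compact $G$-cobordisms, up to equivariant diffeomorphism relative to the boundary. Manifolds are smooth and unoriented, and the actions need not be free. An *equivariant TQFT* is a symmetric monoidal functor from this category to vector spaces.

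For the trivial group, Morse functions cut cobordisms into handles, and Cerf's theorem [6] compares any two such decompositions. Juhász [13], building on Gay, Wehrheim and Woodward [9], turned this into a presentation of the cobordism category. Free actions can be handled on the quotient manifold.

For general actions, the existence of handle decompositions goes back to Wasserman [20]. Their comparison meets a difficulty. In a generic path of invariant functions, a critical orbit can shed orbits with smaller stabilizers, in a pattern that depends on the invariant theory of the representation involved [7]. Cerf's method of listing the generic singularities therefore gives no usable list of moves.

Our first result, Theorem 3.3, shows that it suffices to use the two families
$$
w^3-\tau w\quad(w\in\mathbb R),\qquad\qquad \tau|w|^2-P_\sigma(w)\quad(w\in\sigma).
$$
Here $\sigma$ is a nontrivial irreducible representation of a stabilizer, and $P_\sigma$ is one invariant polynomial chosen in advance. The paths we construct are in general not generic. The second family brings a function into a normal form, and the first suffices to connect functions in normal form. For finite $G$, the list is finite.

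Our second result, Theorem 4.2, is a presentation of $\mathbf{Cob}^G_d$. Our third, Theorem 5.3, makes the case $d=2$ algebraic when $G$ is finite. The quotient of a $G$-surface has mirror boundaries, cone points and corners. The mirrors contribute a symmetric Frobenius algebra, and the cone points and corners contribute two vectors.

The normal form consists of the *special* Morse functions of Mayer [16]. They also underlie Gęba's equivariant gradient degree [10], and Bao and Lawson [3] obtain them by local modifications of a given function. The device of making a function convex transversally to the orbit strata is taken from this line of work. For reflections, the second family above is closely related to the splitting of handles at a boundary studied by Borodzik, Némethi and Ranicki [4]. Galatius and Szűcs [8] determined the homotopy type of the topological equivariant cobordism category for finite $G$. To our knowledge, neither a complete list of moves nor a presentation was previously available for general actions.

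In dimension two, theories for free actions were described by Turaev [19] and, without orientations, by Kapustin and Turzillo [14]. Our axioms for mirrors combine the equivariant sewing relations of Moore and Segal [18] with the cross-cap relation of Alexeevski and Natanzon [1]. We prove their sufficiency directly.

Section 2 introduces the algebra needed in dimension two. Section 3 treats Morse functions, and Section 4 the cobordism category. Section 5 classifies two-dimensional theories, and Section 6 lists some remaining questions.

## 2 Mirror algebras

### 2.1 Definitions

In this section $G$ is finite, and $I$ is its set of elements of order two. Vector spaces are over a fixed field.

A *free theory* $Z_0$ is a TQFT on two-dimensional cobordisms with free $G$-action, that is, on surfaces with principal $G$-bundles. The group acts on the left. An oriented loop has *holonomy* $g$ at a point $p$ of the bundle if its lift starting at $p$ ends at $gp$.

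An orientation of a circle and a point $p$ of a bundle over it identify its state space with a standard space $C_g$. This identification does not change when $p$ moves continuously. Put $C=\bigoplus_g C_g$. The theory provides the following structure.

- Replacing $p$ by $hp$ gives $\alpha_h\colon C_g\to C_{hgh^{-1}}$.
- Reversing the orientation gives $*\colon C_g\to C_{g^{-1}}$.
- The disc gives $1\in C_1$.
- The cylinder gives a perfect pairing of $C_g$ with $C_{g^{-1}}$.
- The Möbius band with core holonomy $g$ gives $\theta_g\in C_{g^2}$.
- The pair of pants gives a product $C_g\otimes C_h\to C_{gh}$.

To fix the product, take a planar pair of pants with all circles oriented anticlockwise. Cut along disjoint slits from the two inner circles to the outer one, and choose a section over the resulting disc. Use this section for the coordinates on the inner circles, and use its value just after the second slit for the outer circle.

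**Definition 2.1.** A *mirror algebra* over $Z_0$ is a finite-dimensional unital algebra $A$, possibly zero, with the following data:

- a linear form $\varepsilon$ for which $\varepsilon(ab)$ is symmetric and nondegenerate;
- an action $\alpha$ of $G$ by automorphisms preserving $\varepsilon$;
- a linear anti-involution $*$ preserving $\varepsilon$ and commuting with $\alpha$;
- orthogonal idempotents $e_r$, $r\in I$, with sum $1$, such that $e_r^*=e_r$ and $\alpha_h(e_r)=e_{hrh^{-1}}$;
- a unital algebra homomorphism $\iota\colon C\to A$ commuting with $\alpha$ and $*$.

Let $(b_i),(b^i)$ be dual bases of $A$, and let $(c_j),(c^j)$ be dual bases of $C_g,C_{g^{-1}}$. For all $g\in G$, $c\in C_g$ and $a\in A$, we require
$$
\iota(c)\,a=\alpha_g(a)\,\iota(c),\tag{2.1}
$$
$$
\sum_i\alpha_g(b_i)\,a\,b^i=\sum_j\iota(c_j)\,\varepsilon(\iota(c^j)a),\tag{2.2}
$$
$$
\sum_i\alpha_g(b_i^*)\,b^i=\iota(\theta_g).\tag{2.3}
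$$
A *marking* is a pair of vectors
$$
x\in\bigoplus_{g\ne1}C_g,\qquad y\in\bigoplus_{r\ne s}e_rAe_s,
$$
both fixed by $\alpha$ and by $*$.

### 2.2 Mirror algebras over the trivial theory

**Proposition 2.2.** Over $\mathbb C$, the nonzero mirror algebras over the constant theory are the algebras $\operatorname{End}(E)$, where $E\neq0$ is an orthogonal or symplectic representation of $G$ with an orthogonal decomposition
$$
E=\bigoplus_{r\in I}E_r,\qquad hE_r=E_{hrh^{-1}}.
$$
The form $\varepsilon$ is $\operatorname{tr}$ in the orthogonal case and $-\operatorname{tr}$ in the symplectic case.

*Proof.* For $g=1$, equation (2.2) reads $\sum b_iab^i=\varepsilon(a)1$. Since $1$ lies in the image of this map, $A$ is separable by Higman's criterion [12]. The image is then the whole centre. Hence $A=\operatorname{End}(E)$ and $\varepsilon=\lambda\operatorname{tr}$, with $\lambda^2=1$.

The anti-involution is adjunction for a symmetric or alternating form, whose sign we call $\eta$. Using matrix units, one finds $\sum b_i^*zb^i=(\eta/\lambda)z^*$.

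The map $\iota$ is a representation $g\mapsto u_g$ with $u_g^*=u_g^{-1}$, and (2.1) says that $\alpha_g$ is conjugation by $u_g$. Equation (2.2) now holds for every $g$. The left side of (2.3) is $(\eta/\lambda)u_g^2$, so (2.3) is equivalent to $\lambda=\eta$. The idempotents give the decomposition of $E$. ∎

## 3 Invariant Morse functions

### 3.1 $G$-manifolds

In Sections 3 and 4, $G$ is a compact Lie group. We use slices, equivariant collars, tubular neighbourhoods and isotopy extension as in [5, Chapter VI].

Let $W\colon M_0\to M_1$ be a $G$-cobordism. A smooth invariant function $f\colon W\to[0,1]$ is *admissible* if $f^{-1}(i)=M_i$ for $i=0,1$ and it has no critical points on $\partial W$. Admissible functions form a convex set.

A *chart* at an interior orbit with stabilizer $H$ identifies a neighbourhood of the orbit equivariantly with a neighbourhood of the zero section in $G\times_HE$. Write the slice representation as $E=E^H\oplus N$. Then $N$ is the normal space of the stratum $S$ of points of this orbit type, and $S/G$ is a manifold. Since $N^H=0$, a point of $S$ is critical for an invariant function exactly when it is critical for the restriction to $S$. There are finitely many strata, and each has finitely many components.

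An invariant function is *Morse* if its Hessian on the slice is nondegenerate at every critical orbit. We use two classical results.

**(W)** (Wasserman [20].) Morse functions are dense among invariant functions, and the Morse condition is $C^2$-open. A nondegenerate critical orbit has a chart with $E=U\oplus V$ in which
$$
f=c-|u|^2+|v|^2.
$$
As usual, this Morse lemma also holds for smooth families.

**(C)** (Cerf [6].) Consider a family of functions $(f_t)_{t\in[0,1]}$ on a manifold without group action. Suppose its critical set is compact and $f_t$ is Morse for $t$ near $0$ and $1$. After an arbitrarily small perturbation, compactly supported away from $t=0,1$, there are only finitely many degenerate critical points. Near each, in coordinates depending on $t$,
$$
f_t=c(t)+w^3-\tau(t)w-|u|^2+|v|^2,
$$
where $\tau$ has a simple zero. These *birth–death points* can be arranged to occur at distinct times outside any given finite set.

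**Definition 3.1.** A critical orbit is *normally convex* if the Hessian is positive definite on $N$. A Morse function is *special* if all its critical orbits are normally convex. Equivalently, every representation $U$ in (W) is trivial.

**Lemma 3.2.** Let $f_t$ be a smooth family of invariant functions. Near a normally convex critical orbit of $f_{t_0}$, there is a smooth family of charts in which
$$
f_t(y,n)=f_t(y,0)+|n|^2,\qquad (y,n)\in E^H\oplus N.
$$
In particular, all nearby critical points lie in the same stratum.

*Proof.* Invariance gives $\partial_nf_t(y,0)=0$. By Taylor's formula with integral remainder,
$$
f_t(y,n)-f_t(y,0)=\langle Q(t,y,n)n,n\rangle,
$$
where $Q$ is smooth, equivariant, symmetric, and positive definite near the given point. Take $Q^{1/2}n$ as the new normal coordinate. ∎

### 3.2 The moves

Let $H\le G$ be closed, and let $\sigma$ be a nontrivial irreducible orthogonal representation of $H$. Fix a homogeneous invariant polynomial $P_\sigma$ of degree $2\ell\ge4$ whose restriction to the unit sphere is positive and Morse.

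Such a polynomial exists. Let $K\subset O(\sigma)$ be generated by $-1$ and the image of $H$. Take a $K$-invariant Morse function on the sphere, approximate it in $C^2$ by a polynomial, and average over $K$. The result is even, and it is Morse for $H$ because each $K$-orbit is a finite union of $H$-orbits. Homogenize it using powers of $|w|^2$, and add a large multiple of $|w|^{2\ell}$.

Writing $\mathbf 1$ for the trivial one-dimensional representation, put
$$
m^{\mathbf 1}_\tau(w)=w^3-\tau w,\qquad m^\sigma_\tau(w)=\tau|w|^2-P_\sigma(w).
$$

For $\sigma\ne\mathbf 1$ and $\tau\le0$, the only critical point of $m_\tau^\sigma$ is the origin. For $\tau>0$, the others are the points $r\vartheta$ for which $\vartheta$ is critical for $P_\sigma$ on the sphere and
$$
r^{2\ell-2}=\frac{\tau}{\ell P_\sigma(\vartheta)}.
$$
In polar coordinates, their Hessian has diagonal blocks $-4(\ell-1)\tau$ and $-r^{2\ell}\operatorname{Hess}_\vartheta P_\sigma$, and no mixed terms. Hence $m^\sigma_\tau$ is Morse for $\tau\neq0$. The new orbits have stabilizers strictly smaller than $H$.

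A smooth path of admissible functions is *elementary* if it is Morse except at finitely many times, and the following holds at each of these times. There is exactly one degenerate critical orbit, and in a smooth family of charts with slice $\sigma\oplus U\oplus V$,
$$
f_t=c(t)+m^\sigma_{\tau(t)}(w)-|u|^2+|v|^2,\tag{3.1}
$$
where $\tau$ has a simple zero. We call this a *move of type* $(H,\sigma)$. Types are taken up to conjugacy, and $\sigma=\mathbf 1$ is allowed.

**Theorem 3.3.** Any two admissible Morse functions on a $G$-cobordism are joined by an elementary path. If both are special, the path can be chosen so that all critical orbits are normally convex and all moves have $\sigma=\mathbf 1$.

For every type $(H,\sigma)$, there are two Morse functions on a closed $G$-manifold such that every elementary path between them contains a move of that type.

### 3.3 The normal form

Number the orbit types $(H_1),\ldots,(H_n)$ of $W$ so that proper subgroups come after the groups containing them. If $S_j$ is the stratum of type $(H_j)$, then $X_j=S_1\cup\dots\cup S_j$ is closed.

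**Proposition 3.4.** Every admissible Morse function is joined by an elementary path to a special one.

*Proof.* At a critical orbit that is not normally convex, choose a chart in which
$$
f=c-|w|^2+q(z).
$$
Here $w$ lies in a nontrivial irreducible representation $\sigma$, and $q$ is a nondegenerate quadratic form.

Let $\chi(w)\in[0,1]$ be a cutoff that is a nonincreasing function of $r=|w|$ and equals $1$ near zero. Choose its support so small that $P_\sigma\le r^2/2$ there. Put
$$
g_\tau=-r^2+\chi\cdot\big((1+\tau)r^2-P_\sigma\big).
$$
This equals $m^\sigma_\tau$ near zero and $-r^2$ outside the support of $\chi$. Moreover,
$$
r\,\partial_rg_\tau=-2(1-\chi)r^2+\chi\,(2\tau r^2-2\ell P_\sigma)+r\chi'\big((1+\tau)r^2-P_\sigma\big).
$$
For $-\tfrac12\le\tau\le0$, this is negative whenever $w\ne0$. For small positive $\tau$, it remains negative outside the interior of $\{\chi=1\}$.

First interpolate linearly from $-r^2$ to $g_{-1/2}$. Along this segment the origin is the only critical point, and it is a nondegenerate maximum. Then increase $\tau$ to a small positive value. Write the resulting path as $-r^2+\delta_t(w)$.

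Choose an invariant cutoff $\beta(z)$ equal to $1$ near zero, and set
$$
f_t=f+\beta(z)\delta_t(w).
$$
By shrinking the support of $\chi$, we make $\delta_t$ uniformly as small as we wish. Then $f_t$ is admissible. Since $dq$ is bounded away from zero on the support of $d\beta$, all critical points in the chart have $z=0$. Thus $f_t$ is elementary, with one move of type $(H,\sigma)$.

Let $n_j$ be the sum of $\dim(U/U^H)$ over the critical orbits in $S_j$. The move decreases one $n_j$ and creates orbits only in later strata. It therefore decreases $(n_1,\ldots,n_n)$ lexicographically. The procedure ends at a special function. ∎

### 3.4 Sufficiency and necessity of the moves

*Proof of Theorem 3.3.* By Proposition 3.4, we may assume that both functions are special. Start with the linear path between them, made constant near its ends.

Call a critical point $(t,p)$ *good* if it is normally convex and the induced family on the quotient of its stratum has there either a nondegenerate critical point or a birth–death point. We arrange by induction on $j$ that all critical points in $[0,1]\times X_j$ are good.

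Suppose this holds for $j-1$. By Lemma 3.2, critical points in $[0,1]\times S_j$ cannot accumulate on $[0,1]\times X_{j-1}$. They therefore form a compact set, disjoint from $[0,1]\times\partial W$.

Apply (C) on $(S_j\setminus\partial W)/G$, avoiding the birth–death times on earlier strata. Extend the small perturbation invariantly to $W$, using a tubular neighbourhood and a cutoff. Its support misses $X_{j-1}\cup\partial W$.

It remains to obtain normal convexity. The critical points on $S_j$ at which it fails form a compact subset of $(0,1)\times(S_j\setminus\partial W)$. Choose an invariant function $\beta\ge0$, compactly supported there and positive on this subset. At a point $(p,n)$ of the tubular neighbourhood, add
$$
R\,\beta(t,p)\,\psi(|n|^2),
$$
where $\psi(s)=s$ near zero, $|\psi|\le\rho$, and $\psi(s)=0$ for $s\ge\rho$.

This leaves the restriction to $S_j$ unchanged and adds $2R\beta$ times the identity to the normal Hessian. For large $R$, all critical points on $S_j$ become good. After fixing $R$, choose $\rho$ so small that the functions remain admissible and are unchanged near $X_{j-1}$. Any new critical points lie in later strata. This completes the induction.

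All critical points are now good. Lemma 3.2 and (C) give the form (3.1) at each degenerate orbit, with $\sigma=\mathbf 1$ and $U$ trivial. This proves sufficiency.

For necessity when $\sigma\ne\mathbf 1$, take $W=G\times_HS(\sigma\oplus\mathbb R)$. Compare the height function with its negative, both rescaled to take values in $(0,1)$. The orbit of the north pole is critical for every invariant function. Its Hessian changes sign, so it degenerates along every path. Its slice is the irreducible representation $\sigma$, so the move has type $(H,\sigma)$.

For $\sigma=\mathbf 1$, take functions on $G/H\times S^1$ with two and with four critical orbits. ∎

## 4 The category of $G$-cobordisms

We follow the strategy of [13], with Theorem 3.3 in place of Cerf's theorem.

### 4.1 Generators

Let $\nu=G\times_HV$ be a Euclidean $G$-vector bundle over one orbit, with total space of dimension $d-k$. A *surgery datum* on a closed $(d-1)$-dimensional $G$-manifold $M$ is such a pair $(k,\nu)$ together with an equivariant embedding
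$$
\varphi\colon S^{k-1}\times D(\nu)\to M,
$$
where $G$ acts trivially on $S^{k-1}$. We allow $k=0$, and we allow $\nu$ to have rank zero.

Form $M(\varphi)$ by deleting $\varphi(S^{k-1}\times0)$ and adding $\mathring D^k\times S(\nu)$. Here $\varphi(u,sv)$ is identified with $(su,v)$ for unit vectors $u,v$ and $0<s<1$.

The generators are:

- $[\gamma]\colon M\to M'$ for each equivariant diffeomorphism $\gamma$, representing its mapping cylinder;
- $[\varphi]\colon M\to M(\varphi)$ for each surgery datum, representing the trace of the surgery.

A special function $f$ gives words in these generators. Consider a slab $f^{-1}[a,b]$ between regular values. At each critical orbit in it, choose a chart in $\mathbb R^k\times\nu$ with $f=c-|u|^2+|v|^2$. Choose an invariant vector field $\xi$ that equals $(-u,v)$ in these charts and satisfies $\xi f>0$ off the critical set. For small $\rho>0$, each chart contains a *handle*
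$$
\big||v|^2-|u|^2\big|\le\rho,\qquad |u||v|\le\rho.
$$
Call these choices *separated* if no trajectory in the slab meets two handles.

The lower and upper faces of a handle are identified with $S^{k-1}\times D(\nu)$ and $D^k\times S(\nu)$ by the respective maps
$$
(u,v)\longmapsto\Big(\frac u{|u|},\frac{|u|v}\rho\Big),\qquad
(u,v)\longmapsto\Big(\frac{|v|u}\rho,\frac v{|v|}\Big).
$$
The flow preserves $|u||v|$ and the directions of $u$ and $v$. It therefore realizes the identification used to define surgery.

For separated choices, flowing down gives disjoint surgery data $\varphi_1,\ldots,\varphi_n$ on $f^{-1}(a)$. Flowing up gives a diffeomorphism $\gamma$ from the surgered manifold to $f^{-1}(b)$. The word
$$
[\gamma][\varphi_n]\cdots[\varphi_1]\tag{4.1}
$$
represents the slab. This is Milnor's construction [17, §3]; it uses only the charts and the flow, so it is equivariant.

A trajectory meeting a handle of size $\rho$ stays in the handle of size $2\rho$ while $|f-c|\le2\rho$. Thus the choices are separated whenever the handles of size $2\rho$ are disjoint and the critical values differ by less than $\rho$. In particular, separated choices exist for every slab with at most one critical value.

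### 4.2 Relations

We first fix a standard cancelling pair for each $(k,\nu)$ with $k+1+\dim\nu=d$. Put $B=\mathbb R^k\times\nu$ and $q=-|u|^2+|v|^2$. On $\mathbb R\times B$, choose an invariant compactly supported cutoff $\beta$ equal to $1$ near the zero orbit.

Fix $\tau>0$ so small that all critical points of the functions
$$
w^3+\tau\big(1-2((1-\lambda)\beta+\lambda)\big)w+q,\qquad 0\le\lambda\le1,\tag{4.2}
$$
lie in the interior of $\{\beta=1\}$. This is possible because the gradient of $w^3+q$ is bounded away from zero elsewhere. Set
$$
\mu_0=w^3+\tau w+q,\qquad \mu_1=\mu_0-2\tau\beta w.
$$

Use $h=\mu_0$ as a coordinate in place of $w$. Outside a compact set, $\mu_1=h$. The function $\mu_1$ is special and has two critical orbits, of indices $k$ and $k+1$.

Make the choices of Section 4.1 for these two orbits, with $\xi=\partial_h$ outside a compact set. Choose a box $(-T,T)\times B_1$ containing both compact sets, where $B_1$ is an open disc bundle in $B$ and $|\mu_1|<T$ on the box. The resulting word is
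$$
[\kappa][\psi][\varphi],
$$
where the surgeries and the diffeomorphism $\kappa$ are supported in $B_1$.

The relations are the following.

1. **Isotopy.** We have $[\gamma'][\gamma]=[\gamma'\gamma]$, and $[\gamma]=\mathrm{id}$ if $\gamma$ is equivariantly isotopic to the identity.
2. **Naturality.** Suppose $\gamma\varphi=\varphi'(a\times b)$, where $a\in O(k)$ and $b\colon\nu\to\nu'$ is an isometric isomorphism of $G$-vector bundles, covering any isomorphism of orbits. Then $[\varphi'][\gamma]=[\widehat\gamma][\varphi]$, where $\widehat\gamma$ is induced by $\gamma$ and $a\times b$.
3. **Interchange.** Disjoint surgeries commute.
4. **Cancellation.** For every equivariant open embedding $B_1\to M$, the transplanted word $[\kappa][\psi][\varphi]$ is $\mathrm{id}_M$.

All four hold in $\mathbf{Cob}^G_d$. The last holds because its word comes from a function on $M\times[0,1]$.

### 4.3 Sufficiency of the relations

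For a special admissible function $f$, cut $W$ into slabs containing at most one critical value each. Let $\omega(f)$ be the product of their words (4.1).

**Lemma 4.1.** Modulo relations 1–3, $\omega(f)$ is independent of the choices and is constant along paths of special Morse functions.

*Proof.* First consider a smooth family of separated choices on a fixed slab. The function may vary too. Let $\varphi_s$ denote the resulting disjoint surgery data, and let $\gamma_s$ be the final diffeomorphism. By isotopy extension, $\varphi_s=\zeta_s\varphi_0$ for an equivariant isotopy $\zeta_s$ starting at the identity. Relations 1 and 2 give
$$
[\gamma_s][\varphi_s]=[\gamma_s\widehat\zeta_s][\varphi_0]=[\gamma_0][\varphi_0].
$$
Thus the word is constant. In particular, we may shrink the handles.

Next, subdivide a slab with separated choices at a regular level that misses the handles. The flow identifies this level with the result of the lower surgeries and transports the remaining surgery data to it. Relations 1–3 show that the word is unchanged.

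Two charts at a critical orbit differ by an equivariant germ $\Phi$ preserving the zero orbit and the quadratic form. Fibrewise dilation gives a family $s^{-1}\Phi(s\,\cdot)$, which extends smoothly to a linear bundle map at $s=0$. Polar decomposition deforms this map to an isometry, through equivariant maps preserving the quadratic form. That isometry has the form $a\times b$ in relation 2, so it does not change the word.

Along this family of charts, take the handles uniformly small and construct the vector fields by a partition of unity. For fixed charts, the permitted fields form a convex set. This proves independence of the choices.

Finally, consider a path $f_t$ near a time $t_0$. Choose regular values separating the critical values of $f_{t_0}$. After an equivariant isotopy, their level sets are independent of $t$. This isotopy does not affect the words, by relations 1 and 2. The parametrized Morse lemma gives smooth families of choices in each slab. These remain separated near $t_0$, by the last paragraph of Section 4.1. The first two steps show that $\omega(f_t)$ is locally constant. ∎

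**Theorem 4.2.** For every compact Lie group $G$ and every $d\ge1$, the generators of Section 4.1 and relations 1–4 present $\mathbf{Cob}^G_d$.

*Proof.* Special admissible functions exist by (W) and Proposition 3.4. We show that $\omega(f)$ is independent of $f$. By Theorem 3.3 and Lemma 4.1, it suffices to cross one normally convex birth–death orbit.

Apply an equivariant isotopy, and add a small invariant function that is constant in space near this orbit. After reparametrizing time, we may then assume that
$$
f_s=c+w^3-sw+q
$$
in a fixed chart, and that no other critical orbit of $f_0$ has value $c$. By Lemma 4.1, these adjustments do not change the words on either side of $s=0$.

Under the substitution
$$
(w,u,v)\longmapsto(\delta w,\delta^{3/2}u,\delta^{3/2}v),
$$
the function $f_{-\delta^2\tau}$ becomes $c+\delta^3\mu_0$. For small $\delta$, the box of Section 4.2 fits inside the chart, and its range of values contains no critical value.

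Let $f'$ be obtained by replacing $\mu_0$ with $\mu_1$ in this box. Choose the vector field for $f_{-\delta^2\tau}$ to be $\partial_h$ there. Then $\omega(f')$ is obtained from $\omega(f_{-\delta^2\tau})$ by inserting the word of relation 4.

The linear path from $f'$ to $f_{\delta^2\tau}$ consists of special Morse functions. Inside the chart, this follows from (4.2). Outside a fixed smaller chart, it follows from $C^2$-closeness to $f_0$. Hence
$$
\omega(f_{-\delta^2\tau})=\omega(f')=\omega(f_{\delta^2\tau}).
$$

We may therefore write $\omega(W)$. By relations 1 and 2, it depends only on the diffeomorphism class of $W$ relative to its boundary. Stacking functions shows that $\omega$ preserves composition. The standard functions on a mapping cylinder and on the trace of a surgery give back the generators $[\gamma]$ and $[\varphi]$. Since $\omega(W)$ also represents $W$, the functor $\omega$ is inverse to the functor from the presented category to $\mathbf{Cob}^G_d$. ∎

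## 5 Two-dimensional TQFTs

Let $G$ again be finite. In dimension two, it is shorter to verify the axioms by cutting along arcs than by listing pairs of surgeries.

We use the familiar description of a TQFT by linear forms [2]. A closed $1$-manifold $M$ has a space $Z(M)$, functorial for isotopy classes of equivariant diffeomorphisms. A compact surface $W$ has a linear form on $Z(\partial W)$. These assignments are natural and multiplicative, cylinders give nondegenerate pairings, and gluing is contraction with the inverse pairing.

### 5.1 Surfaces with mirrors

The *kernel* of a component of a $G$-manifold is its pointwise stabilizer. Call an action *effective* if every component has trivial kernel. Equivariant collars show that a component of a cobordism and its boundary components have the same kernel.

The components with kernel exactly $K$ form an effective $N_G(K)/K$-manifold. Induction from $N_G(K)$ recovers all components with kernel conjugate to $K$. Consequently,
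$$
\mathbf{Cob}^G_2\simeq\prod_{(K)}\mathbf{Cob}^{N_G(K)/K,\mathrm{eff}}_2,\tag{5.1}
$$
where the product runs over conjugacy classes of subgroups. It is enough to treat effective actions.

A stabilizer on an effective surface is a finite subgroup of $O(2)$. Call a point *singular* if its stabilizer fixes no nonzero tangent vector. Singular points are isolated and interior. Every other nontrivial stabilizer is generated by a reflection.

Suppose first that $W$ has no singular points. Its quotient $Q$ is an unoriented open-closed cobordism; see [1, 15] for these surfaces with corners and their gluing. The boundary of $Q$ consists of the *gluing boundary* $\partial W/G$ and the *mirrors*.

Cutting $W$ along its fixed curves gives a principal $G$-bundle over $Q$. Over the mirrors, each point $p$ of this bundle has a locally constant label $r(p)\in I$, with $r(hp)=hr(p)h^{-1}$. We recover $W$ by identifying $p$ with $r(p)p$. By uniqueness of collars, this correspondence preserves diffeomorphism classes and gluing.

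### 5.2 Construction of the theory

Fix a mirror algebra $A$ over $Z_0$. Circles have the state spaces given by $Z_0$. For an interval, choose an orientation and a section. If its endpoint labels are $r,s$, assign it the space $e_rAe_s$. Changes of section act by $\alpha$, and reversal acts by $*$. Oppositely oriented copies of an interval are paired by $\varepsilon(ab)$.

We use two kinds of *pieces*.

A *disc piece* is a disc with nonempty mirror boundary and $n\ge0$ gluing intervals. Choose an orientation, a section, and a starting point on a mirror, with label $r$. If $a_1,\ldots,a_n$ are the states in boundary order, its value is
$$
\varepsilon(e_ra_1\cdots a_n).\tag{5.2}
$$

An *annular piece* has an outer boundary of the same kind and an inner gluing circle. Orient the two boundaries in parallel. Slit the annulus from a mirror point to the inner circle, and choose a section over the resulting disc. Starting just after the slit, assign the value
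$$
\varepsilon(\iota(c)e_ra_1\cdots a_n),\tag{5.3}
$$
where $c\in C_g$ is the state on the inner circle.

These values are independent of the choices. For sections and orientations, use the compatibility of $\varepsilon$ and $\iota$ with $\alpha$ and $*$. For the starting point in (5.2), use cyclicity. In (5.3), moving the slit backwards past the last interval puts $\alpha_g^{-1}(a_n)$ in the first position. This preserves the value by (2.1) and cyclicity.

Let $Q$ be connected with nonempty mirror boundary. A *cutting system* is a finite set of disjoint arcs, with endpoints in the interiors of the mirrors, that cuts $Q$ into pieces. To find one, cut off an annulus around each gluing circle and then cut the remainder into discs. Define the value of $Q$ by contracting (5.2) and (5.3) along the arcs.

**Lemma 5.1.** This value is independent of the cutting system.

*Proof.* Adding a disjoint arc cuts a disc off one piece. If the piece is annular, choose its slit outside that disc. The value is unchanged because
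$$
\sum_i b_i\,\varepsilon(b^ia)=a.
$$

To connect two systems by adding and deleting arcs, we use the surgery argument of Hatcher [11]. Let $\delta$ be an arc transverse to a cutting system. Follow it from one endpoint to its first intersection with an arc $\gamma$ of the system. Add two arcs that run beside this initial segment and then beside $\gamma$ to its two ends.

Together with $\gamma$, these arcs cut off a disc having $\gamma$ as exactly one of its sides. Deleting $\gamma$ joins this disc to another piece, so it leaves a cutting system. The number of intersections with $\delta$ has decreased by one. Repeating this, we can eventually add $\delta$.

Do this successively for the arcs of the second system. Those already added are never deleted, since they miss the later ones. Finally, delete all remaining extra arcs. ∎

For a disconnected surface, multiply the values of its components, using $Z_0$ on those without mirrors.

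**Lemma 5.2.** These values satisfy the gluing axiom.

*Proof.* When two intervals are glued, add the seam to the cutting system. When two circles in components without mirrors are glued, use the axiom for $Z_0$.

Suppose both circles lie in components with mirrors, possibly the same component. Choose cutting systems in which each circle lies in an annular piece with one gluing interval. Denote the states on these intervals by $a,a'$. Contraction along the circles gives
$$
\sum_j\varepsilon(\iota(c_j)a)\,\varepsilon(\iota(c^j)a').
$$
The two slits can be chosen to join into an arc. This arc cuts the glued annulus into a disc, and the sections on its two sides differ by $g$. The value of the glued annulus is therefore
$$
\sum_i\varepsilon\big(a\,\alpha_g(b_i)\,a'\,b^i\big).
$$
The two expressions agree by (2.2).

Finally, suppose exactly one circle belongs to a component without mirrors. Decompose that component into discs, cylinders, pairs of pants and Möbius bands. Attach these one at a time, each initially along a single circle. Any further gluings are covered by the preceding case.

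It is thus enough to attach one of these surfaces to an annular piece with one interval state $a$.

- A cylinder changes nothing.
- For a disc, the required identity is $\iota(1)=1$.
- For a pair of pants, cut along an arc separating the two remaining circles. The value is $\varepsilon(\iota(c)\iota(c')a)=\varepsilon(\iota(cc')a)$.
- For a Möbius band, cut along an essential arc. Its two copies occur with the same orientation on the resulting disc, and their sections differ by the core holonomy $g$. The value is $\sum_i\varepsilon(a\,\alpha_g(b_i^*)b^i)$, which equals $\varepsilon(\iota(\theta_g)a)$ by (2.3). ∎

### 5.3 Classification

An isomorphism between free theories with marked mirror algebras consists of a monoidal natural isomorphism of the theories and an isomorphism of the algebras, together preserving all the data of Definition 2.1.

**Theorem 5.3.** The groupoid of TQFTs on $\mathbf{Cob}^{G,\mathrm{eff}}_2$ is equivalent to the groupoid of free theories equipped with a marked mirror algebra. A TQFT on all of $\mathbf{Cob}^G_2$ is equivalent to one such structure for $N_G(K)/K$ for each conjugacy class of subgroups $K\le G$.

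*Proof.* First restrict to surfaces without singular points. Lemmas 5.1 and 5.2 construct a TQFT from a mirror algebra.

Conversely, given such a TQFT, let $A$ be the direct sum of its interval spaces over all pairs of endpoint labels. Disc pieces define the product, the idempotents and $\varepsilon$. Changes of section and orientation define $\alpha$ and $*$. Annular pieces with one gluing interval define $\iota$: for $c\in C_g$, they prescribe $\varepsilon(\iota(c)a)$ on each $e_rAe_{grg^{-1}}$, and we set it equal to zero on the other summands.

Gluing discs gives the Frobenius algebra axioms and formulas (5.2) and (5.3). Independence of sections, orientations and slits gives the compatibility conditions and (2.1). The decompositions in Lemma 5.2 give the unit and product laws for $\iota$, and equations (2.2) and (2.3).

Every surface with mirrors is glued from pieces. Hence these constructions are mutually inverse up to isomorphism, and isomorphisms of the data are exactly monoidal natural isomorphisms of the theories.

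Now consider a singular orbit. It has a neighbourhood $G\times_HD(V)$, unique up to isotopy and isometric bundle automorphism. There are two cases.

- If $H$ acts by rotations, the boundary quotient is a circle with holonomy $g\ne1$. Conversely, $g$ determines the disc: $H=\langle g\rangle$, and $g$ rotates it through $2\pi/|H|$.
- If $H$ is dihedral, the boundary quotient is an interval with labels $r\ne s$. Conversely, these determine $H=\langle r,s\rangle$, acting with $r,s$ as reflections in adjacent mirrors.

In both cases, an equivariant diffeomorphism between such boundaries is determined up to isotopy by its effect on an orientation of the quotient and on a lift of a point. It is therefore isotopic to the restriction of an isomorphism of discs. The values of these discs thus form vectors $x,y$ fixed by $\alpha$ and $*$.

Given any such vectors, evaluate a surface by removing neighbourhoods of its singular orbits and inserting the corresponding components of $x$ and $y$. Their invariance makes the result independent of the neighbourhoods. It respects gluing because singular points are interior. This is the unique extension with the given marking, and an isomorphism extends exactly when it preserves the marking.

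Finally, a symmetric monoidal functor on a finite product is the tensor product of its restrictions to the factors. The last assertion follows from (5.1). ∎

For example, Proposition 2.2 describes the extensions of the constant complex theory to effective actions that do not vanish on mirrors. On a closed surface without singular points, their value is a product over the mirror circles of the quotient. A circle with label $r$ contributes the trace of its holonomy on $E_r$, with a minus sign in the symplectic case.

## 6 Conclusion

Invariant Morse functions can be compared without classifying generic symmetry breaking. One move for each irreducible representation of each isotropy group is necessary and sufficient. After passing to special functions, the familiar surgery relations present the entire equivariant cobordism category.

Two questions remain. Our normal form procedure may create many critical orbits, and we give no estimate for the least number of moves between two given functions. It would also be useful to find the relations among the moves themselves. This requires two-parameter families and would provide information about equivariant diffeomorphism groups.
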